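\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Lc{\mathcal{L}}
\def\Jc{\mathcal{J}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Uc{\mathcal{U}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}

\title{Piecewise Constant Controls with Jumps: Optimal order of convergence for fully non-linear PIDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the loss incurred when the controls of a possibly degenerate jump diffusion with Lipschitz data are frozen on time intervals of length $h$. When the small jumps have index $\beta\in(1,2]$, we prove that the loss is $O(h^{1/(2\beta)})$, and that $1/(2\beta)$ is the best order valid in all dimensions. More precisely, the optimal order in a large dimension $d$ exceeds $1/(2\beta)$ by a quantity comparable to $1/d$. For jumps of finite variation every order below $1/2$ holds, and this fails as soon as $\beta>1$. The counterexample is a controlled pure jump martingale built on Sidon sets.
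\end{abstract}

\section{Introduction}

In order to construct the semigroup of a stochastic control problem, Nisio \cite{nisio} held the control fixed during short periods and optimized at the beginning of each of them. The same procedure is now a numerical method, which reduces a Bellman equation to linear equations \cite{rf}. Its accuracy was first estimated by Krylov \cite{kry1}. For degenerate diffusions with Lipschitz data, he showed that the value $V$ and the value $V_h$ over controls frozen on intervals of length $h$ differ by $O(h^{1/6})$, an estimate which he used in the error analysis of finite difference schemes \cite{kry1,kry2}. Barles and Jakobsen \cite{bj} obtained the order $1/10$ by analytic methods, and Jakobsen, Picarelli and Reisinger \cite{jpr} reached the order $1/4$.

\vspace{0.4em}
When the jumps of the state are controlled as well, $V$ solves a fully non-linear partial integro-differential equation (PIDE for short)
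\begin{equation}\label{pide}
\partial_tV+\sup_{\alpha\in A}\Big\{b\cdot DV+\frac12\sigma\sigma^\top\!:\!D^2V+\int_E\big(V(t,x+\eta)-V-\eta\cdot DV\big)\,d\nu+f\Big\}=0,\quad V(T,\cdot)=g.
\end{equation}
Such equations are represented by the non-linear L\'evy processes of Hu and Peng \cite{hp} and Neufeld and Nutz \cite{nn}, and by the second order BSDEs with jumps (2BSDEJs) of Kazi-Tani, Possama\"i and Zhou \cite{kpz}. Convergence of the frozen control approximation was proved, without a rate, by Denk, Kupper and Nendel \cite{dkn} and by Dumitrescu, Reisinger and Zhang \cite{drz}. Error bounds in the spirit of Krylov are available for difference-quadrature schemes \cite{bjk,cj}, and for Chernoff approximations of convex semigroups \cite{bjkl}. As far as we know, neither the optimal order for $V-V_h$ nor its dependence on the jumps had been identified.

\vspace{0.4em}
Our purpose is to answer this question. Let $\beta\in[1,2]$ measure the activity of the small jumps, so that $\beta=1$ covers jumps of finite variation, and $\beta=2$ covers all square integrable jumps. Let $\gamma^*(d,\beta)$ be the supremum of the orders $\gamma$ such that $V-V_h=O(h^\gamma)$, uniformly in the state, for every problem with Lipschitz data in dimension $d$. We prove that, for even $d$,
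\begin{equation}\label{main}
\min\Big\{\frac12,\ \frac1{2\beta}+\frac1{4d+8-2\beta}\Big\}\ \le\ \gamma^*(d,\beta)\ \le\ \min\Big\{\frac12,\ \frac1{2\beta}+\frac1d\Big\}.
\end{equation}
The best dimension-free order is therefore exactly $1/(2\beta)$. It decreases from $1/2$ to $1/4$ as $\beta$ goes from $1$ to $2$, and it is not affected by the presence of a controlled Brownian part. The exponent has a simple meaning. Jumps of size $r$ may arrive at rate $r^{-\beta}$, so that two of them are likely to fall in a common time step when $r\le h^{1/(2\beta)}$. The second one is then made with an outdated control. We show that this mistake can be irreparable, and that nothing worse happens.

\vspace{0.4em}
One quantity in the proof has a counterpart in \cite{kpz}. There, the solution of a PIDE is a supremum of standard problems over a non-dominated family of laws, and the suboptimality of each law is recorded by a non-decreasing process $K^\P$. For a smooth solution, the density of $K^\P$ is the gap between the Hamiltonian and the generator of $\P$, and the authors prove its minimality by pasting piecewise constant characteristics. A similar gap is the object of our estimates. Its discrete time version is non-negative, and after a suitable smoothing it absorbs most of the truncation error. What remains is the gap of the old control after a large jump. We compensate this term by a corrector, which is the logarithm of a maximal determinant.

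The regularization descends from Krylov's shaking of the coefficients \cite{kry2}, which we implement by an inf-convolution \cite{ll}. Maximizing a determinant to get bounded coordinates is the classical device behind Auerbach bases and the barycentric spanners of \cite{ak}. The Sidon set of the counterexample is the finite field parabola, which goes back to Erd\H{o}s and Tur\'an \cite{et}.

\vspace{0.4em}
Section \ref{sec.prel} describes the control problem and our assumptions. The error bound is proved in Section \ref{sec.upper}, and its optimality in Section \ref{sec.lower}. Two technical proofs are postponed to the Appendix.

\section{Preliminaries on controlled jump diffusions}\label{sec.prel}

\subsection{The stochastic basis}
Fix $T>0$, a Polish space $A$ of actions, and a Polish space $E$ with a $\sigma$-finite measure $\nu$. We work on the canonical space of a finite-dimensional Brownian motion $W$ and of an independent Poisson random measure $\mu$ on $[0,T]\times E$ with intensity $dt\,\nu(de)$. The compensated measure is denoted by $\widetilde\mu$. We let $\Uc_t$ be the set of $A$-valued processes which are predictable for the filtration generated by the increments of $(W,\mu)$ after $t$. Matrices carry the Frobenius norm and scalar product, the latter being written $a\!:\!a'$.

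\subsection{The coefficients}
We are given Borel functions $b,\sigma,f$ of $\theta=(t,x,\alpha)\in[0,T]\times\R^d\times A$, a Borel function $\eta$ of $(\theta,e)$ with values in $\R^d$, and $g:\R^d\to\R$. We write $b_\theta,\sigma_\theta,f_\theta,\eta_\theta$ for the values at $\theta$, and $a_\theta:=\sigma_\theta\sigma_\theta^\top$.

\begin{Assumption}\label{assump}
There are $K\ge1$ and $\beta\in[1,2]$ such that the following holds.

\vspace{0.3em}
{\rm(i)} $|g|\le K$, $g$ is $K$-Lipschitz, and $|b_\theta|+|\sigma_\theta|+|f_\theta|+\|\eta_\theta\|_{L^2(\nu)}\le K$.

\vspace{0.3em}
{\rm(ii)} For $\theta=(t,x,\alpha)$ and $\theta'=(t',x',\alpha)$,
$$|b_\theta-b_{\theta'}|+|\sigma_\theta-\sigma_{\theta'}|+|f_\theta-f_{\theta'}|+\|\eta_\theta-\eta_{\theta'}\|_{L^2(\nu)}\le K\big(|t-t'|^{1/2}+|x-x'|\big).$$

{\rm(iii)} For all $\theta$ and $r\in(0,1]$, $\ \int_E\min(|\eta_\theta|^2,r|\eta_\theta|)\,d\nu\le Kr^{2-\beta}$.
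\end{Assumption}

\begin{Remark}\label{rem.index}
For $\beta=2$, {\rm(iii)} follows from {\rm(i)} after enlarging $K$. It also holds if $\int|\eta_\theta|^\beta d\nu\le K$, because $\min(z^2,rz)\le z^\beta r^{2-\beta}$ for $z\ge0$. Finally, it holds for $\beta\in(1,2)$ if $\nu$ is a $\beta$-stable L\'evy measure and $|\eta_\theta(e)|\le C(1\wedge|e|)$. We will use it in the form
\begin{equation}\label{tails}
\int_{|\eta_\theta|\le r}|\eta_\theta|^2d\nu\le Kr^{2-\beta},\qquad\int_{|\eta_\theta|>r}|\eta_\theta|\,d\nu\le Kr^{1-\beta},\qquad\nu(|\eta_\theta|>r)\le Kr^{-\beta}.
\end{equation}
No ellipticity is assumed, and no convexity in $\alpha$.
\end{Remark}

\subsection{Formulation}
For $\alpha\in\Uc_t$, let $X=X^{t,x,\alpha}$ solve
$$dX_s=b_{\theta_s}ds+\sigma_{\theta_s}dW_s+\int_E\eta_{\theta_s}(e)\,\widetilde\mu(ds,de),\qquad X_t=x,\qquad\theta_s:=(s,X_{s-},\alpha_s),$$
and define
$$V(t,x):=\sup_{\alpha\in\Uc_t}\E\Big[\int_t^Tf_{\theta_s}ds+g(X_T)\Big].$$
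Let $h=T/n$ and $t_k=kh$. The function $V_h(t_k,x)$ is defined by the same formula, the supremum being restricted to controls which are constant on each interval $(t_j,t_{j+1}]$. Clearly $V_h\le V$.

For a frozen parameter $\theta$, we consider the operator with constant coefficients
$$\Lc_\theta\varphi:=\partial_t\varphi+b_\theta\cdot D\varphi+\frac12a_\theta\!:\!D^2\varphi+\int_E\big(\varphi(t,x+\eta_\theta)-\varphi-\eta_\theta\cdot D\varphi\big)\,d\nu .$$
It generates the semigroup $P^\theta_r\varphi(t,x):=\E[\varphi(t+r,x+\xi^\theta_r)]$, where $\xi_r^\theta:=b_\theta r+\sigma_\theta W_r+\int_0^r\!\int_E\eta_\theta\,d\widetilde\mu$.

The next facts are classical, see \cite{pham} and \cite[Sections 4 and 5]{kpz}. We recall the argument in the Appendix.

\begin{Proposition}\label{prop.dpp}
Let Assumption \ref{assump} hold.

{\rm(i)} $V$ and $V_h$ are bounded, Lipschitz in $x$ and $1/2$-H\"older in $t$, with constants depending only on $K$ and $T$.

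{\rm(ii)} For $t\le t'$, $V(t,x)=\sup_{\alpha\in\Uc_t}\E[\int_t^{t'}f_{\theta_s}ds+V(t',X_{t'})]$. The same holds for $V_h$, with grid times and piecewise constant controls.

{\rm(iii)} Let $\varphi$ be smooth on $[0,T]\times\R^d$, with bounded derivatives of orders one to three. If $V-\varphi$ has a global maximum at $(\bar t,\bar x)$ and $\bar t<T$, then
$$\sup_{\alpha\in A}\big\{\Lc_{(\bar t,\bar x,\alpha)}\varphi(\bar t,\bar x)+f_{(\bar t,\bar x,\alpha)}\big\}\ge0 .$$
\end{Proposition}

\section{An upper bound for the error}\label{sec.upper}

We establish here the first of our two main results.

\begin{Theorem}\label{th.upper}
Let Assumption \ref{assump} hold, and let
$$0<\gamma<\min\Big\{\frac12,\ \frac1{2\beta}+\frac1{4d+8-2\beta}\Big\}.$$
There is a constant $C$, depending only on $K,T,d,\beta,\gamma$, such that
$$0\le V(t_k,x)-V_h(t_k,x)\le Ch^\gamma,\qquad0\le k\le n,\quad x\in\R^d.$$
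In particular, one can take $\gamma=1/(2\beta)$ if $\beta>1$, and any $\gamma<1/2$ if $\beta=1$.
\end{Theorem}

\subsection{Notations}
Below, $C$ denotes constants depending only on $K,T,d,\beta,\gamma$. Since $V$ and $V_h$ are bounded, we may assume that $h$ is smaller than any prescribed positive constant of this kind.

\vspace{0.4em}
$\bullet$ The second bound on $\gamma$ is the value of $p/(\beta(2p-\beta))$ at $p=d+2$. We can thus fix $p>d+2$ with $\gamma<p/(\beta(2p-\beta))$. Set
$$\eps:=h^\gamma,\qquad R:=\max\{\eps,\ h^{1/\beta}/\eps\},\qquad M:=\eps^{1-\beta},\qquad\delta:=\frac h{\eps^2}+hR^{-\beta}\Big(\frac R\eps\Big)^p .$$
Then
\begin{equation}\label{param}
\sqrt h\le\eps\le R\le1,\qquad1\le M\le\eps^{-1},\qquad hR^{-\beta}\le\eps/M .
\end{equation}
Moreover, $R$ and $\delta$ tend to $0$ at least as fast as a positive power of $h$. Indeed, the second term of $\delta$ is at most $h/\eps^2=h^{1-2\gamma}$ if $R=\eps$, and equals $h^{p/\beta-\gamma(2p-\beta)}$ otherwise.

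\vspace{0.4em}
$\bullet$ Given a non-negative function $\phi$ on $\R\times\R^d$, we write $\varphi\in\Oc(\phi)$ if $\varphi$ is smooth and
$$|\partial_t^iD^j\varphi|\le C_{ij}\,\eps^{-2i-j}\phi\qquad\text{for all }i,j\ge0,$$
with constants which are independent of $h$ and of the frozen parameter $\theta$.

\vspace{0.4em}
$\bullet$ We split $\Lc_\theta=\Nc_\theta+\Jc_\theta$, where
$$\Jc_\theta\varphi(t,x):=\int_{|\eta_\theta|>R}\varphi(t,x+\eta_\theta)\,d\nu .$$
The operator $\Jc_\theta$ preserves positivity and has mass at most $KR^{-\beta}$. The operators $\Nc_\theta$, $\Jc_\theta$, $\partial_t$ and $D$ commute.

\vspace{0.4em}
$\bullet$ We smooth with the probability density
$$\rho(t,x):=c\,\eps^{-d-2}\big(1+t^2/\eps^4\big)^{-2}\big(1+|x|^2/\eps^2\big)^{-p/2}.$$
It is even in $t$ and in $x$, and $\int(\eps^{-2}|t|+\eps^{-2}|x|^2)\rho\le C$ since $p>d+2$. Because its tails are polynomial,
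\begin{equation}\label{kernel}
\rho\in\Oc(\rho),\qquad\rho(t,x+z)\le C(1+|z|/\eps)^p\rho(t,x).
\end{equation}

\subsection{The discrete and the continuous gaps}
We first replace $V_h$ by a function which is superharmonic for all the frozen semigroups, up to a penalty. The proof is given in the Appendix.

\begin{Lemma}\label{lem.u}
There are a Borel function $u$ on $\R\times\R^d$ and a constant $C_0\ge1$ such that
\begin{equation}\label{ureg}
|u(t_k,x)-V_h(t_k,x)|\le C\eps,\qquad|u(t,x)-u(t',x')|\le C\big(\eps+|x-x'|+|t-t'|/\eps\big),
\end{equation}
and such that, for every $\theta=(s,y,\alpha)\in[0,T]\times\R^d\times A$ and $(t,x)\in\R\times\R^d$,
\begin{equation}\label{onestep}
\frac{u-P^\theta_hu}h(t,x)-f_\theta+\frac{C_0}\eps\big(\eps^2+|t-s|+|x-y|^2\big)\ge0 .
\end{equation}
\end{Lemma}

Let $w:=u*\rho$. Since the derivatives of $\rho$ have zero integral, \eqref{ureg} and \eqref{kernel} give
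\begin{equation}\label{wreg}
|w-u|\le C\eps,\qquad|\partial_t^iD^jw|\le C_{ij}\,\eps^{1-2i-j}\quad\text{for }i+j\ge1 .
\end{equation}
In particular $w$ is bounded on $[0,T]\times\R^d$. Let $\pi_\theta$ be the convolution with $\rho$ of the last term in \eqref{onestep}. It has the form
\begin{equation}\label{pi}
\pi_\theta(t,x)=\frac{C_0}\eps\big(c'\eps^2+\psi(t-s)+|x-y|^2\big),
\end{equation}
where $1\le c'\le C$, $|t|\le\psi(t)\le|t|+C\eps^2$, and $|\psi^{(i)}|\le C_i\,\eps^{2-2i}$ for $i\ge1$. We define the discrete and the continuous gaps of $w$ by
$$G_\theta:=\frac{w-P_h^\theta w}h-f_\theta+\pi_\theta,\qquad\Gamma_\theta:=-\Lc_\theta w-f_\theta .$$
In the language of \cite{kpz}, $\Gamma$ would be the density of $K^\P$ if $w$ were an exact solution. We know that $G_\theta\ge0$, and we would like $\Gamma_\theta$ to be almost non-negative. The next lemma isolates the obstruction.

\begin{Lemma}\label{lem.gap}
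We have $G_\theta\ge0$ and $G_\theta\in\Oc(G_\theta)$. Furthermore,
\begin{equation}\label{gap}
\Gamma_\theta-G_\theta\in\Oc\big(\delta G_\theta+h\Jc_\theta G_\theta+\pi_\theta\big),\qquad h\Jc_\theta G_\theta\le C(1+\pi_\theta).
\end{equation}
\end{Lemma}

\begin{proof}
We drop the index $\theta$. The function $G$ is the convolution of $\rho$ with the non-negative function in \eqref{onestep}. Hence $G\ge0$, and \eqref{kernel} yields
\begin{equation}\label{harnack}
G\in\Oc(G),\qquad G(t,x+z)\le C(1+|z|/\eps)^pG(t,x).
\end{equation}

\underline{{\bf Step 1}}: We express $\Gamma$ in terms of $G$. By Taylor's formula and Assumption \ref{assump}(i), $h\Lc$ maps $\Oc(c)$ into $\Oc(ch/\eps^2)$ for every constant $c$. By \eqref{wreg}, $\Gamma\in\Oc(1/\eps)$. Dynkin's formula gives
$$G-\pi=\frac1h\int_0^hP_r\Gamma\,dr\in\Oc(1/\eps).$$
Fix an integer $k$, depending only on $\gamma$, with $(h/\eps^2)^{k+1}\le\eps^2$. Since $P_r$ is a contraction which commutes with derivatives, its Taylor expansion shows that
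$$G-\pi-\sum_{j=0}^k\frac{(h\Lc)^j\Gamma}{(j+1)!}\in\Oc(\eps).$$
Let $B$ be the Taylor polynomial of degree $k$ of $z/(e^z-1)$. Then $B(0)=1$, and the polynomial $B(z)\sum_{j\le k}z^j/(j+1)!-1$ is divisible by $z^{k+1}$. Applying $B(h\Lc)$, we obtain
\begin{equation}\label{invert}
\Gamma-B(h\Lc)(G-\pi)\in\Oc(\eps)\subset\Oc(\pi).
\end{equation}

\underline{{\bf Step 2}}: We treat the penalty. We have $\Lc|x-y|^2=2b\cdot(x-y)+{\rm Tr}\,a+\|\eta\|_{L^2(\nu)}^2$ and $\Lc^2|x-y|^2=2|b|^2$. Together with \eqref{pi} and $h\le\eps^2$, this gives $(h\Lc)^j\pi\in\Oc(\pi)$ for $0\le j\le k$. Moreover $\pi(t,x+z)\le2\pi(t,x)+C|z|^2/\eps$, so that
$$h\Jc\pi\le C\big(hR^{-\beta}\pi+h/\eps\big)\le C\pi .$$
Recall that $G\le\pi+C/\eps$, and that $hR^{-\beta}\le\eps$ by \eqref{param}. It follows that
\begin{equation}\label{manyjumps}
(h\Jc)^lG\le C\big(\eps^{l-1}+\pi\big),\qquad1\le l\le\max(k,1).
\end{equation}
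For $l=1$ this is the second claim in \eqref{gap}. For $l\ge2$, the right-hand side is at most $C\pi$.

\vspace{0.3em}
\underline{{\bf Step 3}}: We show that $h\Nc$ maps $\Oc(G)$ into $\Oc(\delta G)$. As $\Nc$ commutes with derivatives, it is enough to bound $\Nc\varphi$ for $\varphi\in\Oc(G)$. We write
\begin{align*}
\Nc\varphi={}&\partial_t\varphi+\Big(b-\int_{|\eta|>\eps}\eta\,d\nu\Big)\cdot D\varphi+\frac12a\!:\!D^2\varphi-\nu(|\eta|>\eps)\,\varphi\\
&+\int_{|\eta|\le\eps}\big(\varphi(t,x+\eta)-\varphi-\eta\cdot D\varphi\big)d\nu+\int_{\eps<|\eta|\le R}\varphi(t,x+\eta)\,d\nu .
\end{align*}
By \eqref{tails} and \eqref{harnack}, all the terms but the last one are bounded by $C\eps^{-2}G$. The last one is bounded by
$$CG\int_{|\eta|\le R}\Big(\frac{|\eta|}\eps\Big)^pd\nu\le CG\,\frac{R^{p-2}}{\eps^p}\int_{|\eta|\le R}|\eta|^2d\nu\le CG\,R^{-\beta}\Big(\frac R\eps\Big)^p .$$

\underline{{\bf Step 4}}: The function $B(h\Lc)G-G$ is a linear combination, with fixed coefficients, of the terms $(h\Jc)^l(h\Nc)^iG$ with $1\le i+l\le k$. By Step 3 and the positivity of $\Jc$, such a term belongs to $\Oc(\delta G)$ if $l=0$, and to $\Oc(h\Jc G)$ if $l=1$. It belongs to $\Oc(\pi)$ if $l\ge2$, by \eqref{manyjumps}. We conclude with \eqref{invert} and Step 2.
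\end{proof}

\subsection{A finite-dimensional family of majorants}
The term $h\Jc_\theta G_\theta$ involves the gap of the old control after a large jump. With a Brownian part, this gap can be as large as $1/\eps$, which is too much to be handled pointwise. However, its leading part depends on $\theta$ through finitely many parameters. For $\theta=(s,y,\alpha)$, set
$$\Pi_\theta(t,x):=M+\frac{|x-y|^2}\eps+\frac{(t-s)^2}{\eps^2M},\qquad S_\theta:=C_1\Pi_\theta-\partial_tw-\frac12a_\theta\!:\!D^2w .$$

\begin{Lemma}\label{lem.S}
The constant $C_1$ can be chosen so that the following holds for small $h$.

{\rm(i)} $\Pi_\theta+\frac12G_\theta\le S_\theta\le C(\Pi_\theta+G_\theta)$.

{\rm(ii)} $S_\theta(t,x)\le C\eps^{-2}(1+|x-x'|^2)\,S_\theta(t',x')$ for all $t,t'\in[0,T]$ and $x,x'\in\R^d$.

{\rm(iii)} If $\theta=(t,x,\alpha)$ and $\theta'$ is arbitrary, then at the point $(t,x)$
$$\frac{\Lc_\theta S_{\theta'}}{S_{\theta'}}\le\frac C{\eps^2M}\big(\eps+G_\theta+h\Jc_\theta G_\theta\big).$$

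{\rm(iv)} The restrictions of the $S_\theta$ to $[0,T]\times\R^d$ span a space $\Vc$ of dimension $N\le(d+2)^2$.
\end{Lemma}

\begin{proof}
(i) Since $|t-s|/\eps\le\Pi_\theta$, we have $1+\pi_\theta\le C\Pi_\theta$. For small $h$, Lemma \ref{lem.gap} then gives $|\Gamma_\theta-G_\theta|\le\frac12G_\theta+C\Pi_\theta$. Next, by \eqref{wreg} and Assumption \ref{assump}(iii),
$$\Big|\Gamma_\theta+\partial_tw+\frac12a_\theta\!:\!D^2w\Big|\le C+C\int_E\min\big(|\eta_\theta|^2/\eps,|\eta_\theta|\big)d\nu\le CM .$$
The claim follows for $C_1$ large enough.

(ii) We have $1\le\Pi_\theta\le S_\theta\le C_1\Pi_\theta+C/\eps$, and $\Pi_\theta(t,x)\le2\Pi_\theta(t',x')+2|x-x'|^2/\eps+2T^2/\eps^2$.

(iii) Since $\Lc_\theta$ has constant coefficients,
$$\Lc_\theta S_{\theta'}=C_1\Lc_\theta\Pi_{\theta'}+\partial_t\Gamma_\theta+\frac12a_{\theta'}\!:\!D^2\Gamma_\theta .$$
With $\theta'=(s',y',\alpha')$, and using $\eps M\le1$,
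$$|\Lc_\theta\Pi_{\theta'}|\le C\,\frac{1+|x-y'|^2}\eps+\frac{2|t-s'|}{\eps^2M}\le\frac{C\,\Pi_{\theta'}}{\eps M}.$$
At the point $(t,x)$ we have $\pi_\theta\le C\eps$. Lemma \ref{lem.gap} thus bounds $|\partial_t\Gamma_\theta|+|D^2\Gamma_\theta|$ by $C\eps^{-2}(\eps+G_\theta+h\Jc_\theta G_\theta)$. It remains to use $S_{\theta'}\ge\Pi_{\theta'}\ge M$.

(iv) Each $S_\theta$ is a linear combination of $1$, $t$, the $x_i$, $|x|^2/\eps+t^2/(\eps^2M)$, $\partial_tw$ and the $\partial_{ij}w$.
\end{proof}

\subsection{Proof of Theorem \ref{th.upper}}
Fix a grid time $t_*$ and $x_*\in\R^d$, and write $\langle x\rangle:=(1+|x-x_*|^2)^{1/2}$.

\vspace{0.3em}
\underline{{\bf Step 1}}: We define the corrector. Let $\det$ be a non-zero alternating $N$-linear form on $\Vc$. For every $\Theta=(\theta_1,\dots,\theta_N)$ such that the functions $S_i:=S_{\theta_i}$ form a basis of $\Vc$, set
$$\Psi_\Theta(t,x):=\log|\det(S_1,\dots,S_N)|-\sum_{i=1}^N\log S_i(t,x).$$
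By Lemma \ref{lem.S}(ii), the functions $S_\theta/S_\theta(t_*,x_*)$ form a pointwise bounded subset of the finite-dimensional space $\Vc$, hence a bounded one. We can therefore normalize $\det$ so that $\sup_\Theta\Psi_\Theta(t_*,x_*)=0$. The same lemma then gives $\Psi_\Theta(t,x)\le N\log(C\eps^{-2}\langle x\rangle^2)$.

Let $\kappa:=\kappa_0hM$ and
$$\varphi_\Theta(t,x):=w(t,x)-\kappa\Psi_\Theta(t,x)+\eps\langle x\rangle+\kappa_1\eps(T-t),$$
where the positive constants $\kappa_0$ and $\kappa_1$ will be chosen in Step 3, independently of $h$, $t_*$ and $x_*$. By \eqref{param}, $\kappa\le\kappa_0\eps R^\beta$. Since $R$ is a positive power of $h$, we have for small $h$
\begin{equation}\label{psismall}
\kappa\le\eps,\qquad\kappa\Psi_\Theta(t,x)\le\eps+\frac\eps2\langle x\rangle .
\end{equation}

\underline{{\bf Step 2}}: We choose a basis. By \eqref{psismall}, the quantity
$$m_*:=\sup_\Theta\ \sup_{[0,T]\times\R^d}(V-\varphi_\Theta)$$
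is finite, and the inner supremum is attained for each $\Theta$. Choose $\Theta$ for which it exceeds $m_*-\kappa\log2$, and let $(\bar t,\bar x)$ be a maximum point. Then
$$\Psi_{\Theta'}(\bar t,\bar x)\le\Psi_\Theta(\bar t,\bar x)+\log2\qquad\text{for every }\Theta'.$$
Given any $\theta$, write $S_\theta/S_\theta(\bar t,\bar x)=\sum_ic_iS_i/S_i(\bar t,\bar x)$. If $c_i\ne0$, replacing $\theta_i$ by $\theta$ multiplies $\exp\Psi_\Theta(\bar t,\bar x)$ by $|c_i|$. Hence $|c_i|\le2$, and since the $S_i$ are positive,
\begin{equation}\label{spanner}
\frac{S_\theta(\bar t,x)}{S_\theta(\bar t,\bar x)}\le2\sum_{i=1}^N\frac{S_i(\bar t,x)}{S_i(\bar t,\bar x)},\qquad x\in\R^d .
\end{equation}

\underline{{\bf Step 3}}: We show that $\bar t=T$. Let $\alpha\in A$ and $\theta=(\bar t,\bar x,\alpha)$. We omit the index $\theta$, and evaluate all functions at $(\bar t,\bar x)$. With $r_i(e):=S_i(\bar t,\bar x+\eta(e))/S_i(\bar t,\bar x)$, a direct computation gives
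$$\Lc\log S_i=\frac{\Lc S_i}{S_i}-\frac{|\sigma^\top DS_i|^2}{2S_i^2}-\int_E(r_i-1-\log r_i)\,d\nu .$$
We bound $r-1-\log r$ from below by $0$ on $\{|\eta|\le R\}$, and by $r/2-1$ on $\{|\eta|>R\}$. Setting $I:=\sum_i\Jc S_i/S_i$, and using Lemma \ref{lem.S}(iii) and $hMR^{-\beta}\le\eps$, we get
$$-\kappa\Lc\Psi_\Theta\le C\kappa_0\frac h{\eps^2}\big(\eps+G+h\Jc G\big)+C\kappa_0\eps-\frac\kappa2I .$$
On the other hand, since $\pi\le C\eps$ at this point, Lemma \ref{lem.gap} provides constants $C_2$ and $C_3$ such that
$$\Lc w+f=-\Gamma\le-\frac12G+C_2\big(h\Jc G+\eps\big),\qquad h\Jc G\le C_3 .$$
When $h$ is so small that $C\kappa_0h/\eps^2\le1/4$, we deduce that
\begin{equation}\label{key}
\Lc(w-\kappa\Psi_\Theta)+f\le\Big[-\frac14G+(C_2+1)\,h\Jc G-\frac\kappa2I\Big]+C(1+\kappa_0)\eps .
\end{equation}
We claim that the bracket is non-positive for a suitable $\kappa_0$. This is clear if $G\ge4(C_2+1)C_3$. Otherwise, since $\Pi_\theta(\bar t,\bar x)=M\ge1$, Lemma \ref{lem.S}(i) gives $S_\theta(\bar t,\bar x)\le C_4M$ for a constant $C_4$. By the same lemma and \eqref{spanner},
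$$\Jc G\le2\Jc S_\theta\le4C_4M\,I .$$
The claim follows with $\kappa_0:=8(C_2+1)C_4$. None of $C_2$, $C_3$, $C_4$ depends on $\kappa_0$.

Finally $|\Lc\langle x\rangle|\le C$. By \eqref{key}, we can choose $\kappa_1$ such that $\Lc_\theta\varphi_\Theta(\bar t,\bar x)+f_\theta\le-\eps$ for every $\alpha\in A$. The function $\varphi_\Theta$ has bounded derivatives of orders one to three, because $S_i\ge\Pi_{\theta_i}$ and $S_i-C_1\Pi_{\theta_i}$ is bounded with all its derivatives. Proposition \ref{prop.dpp}(iii) then excludes $\bar t<T$.

\vspace{0.3em}
\underline{{\bf Step 4}}: As $\bar t=T$, \eqref{ureg}, \eqref{wreg} and \eqref{psismall} yield
$$m_*\le g(\bar x)-w(T,\bar x)+\eps+\kappa\log2\le C\eps .$$
By the normalization of $\det$, we also have $m_*\ge(V-w)(t_*,x_*)-\eps-\kappa_1T\eps$. Since $w(t_*,x_*)\le V_h(t_*,x_*)+C\eps$ and $\eps=h^\gamma$, the theorem is proved.\qed

\begin{Remark}
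The corrector is only needed because of the Brownian part. Without it, the crude bound $h\Jc_\theta G_\theta\le C(hR^{-\beta}/\eps+\pi_\theta)$ with $R=\eps$ would lead to the order $1/(2+\beta)$, which is not optimal for $\beta<2$. The gain of order $1/d$ comes from the polynomial tails of $\rho$, which allow us to take $R$ larger than $\eps$.
\end{Remark}

\section{Optimality of the order}\label{sec.lower}

Our second main result shows that the exponent $1/(2\beta)$ cannot be improved uniformly in the dimension.

\begin{Theorem}\label{th.lower}
Let $d$ be even, $\beta\in[1,2]$ and $T>0$. There are a compact set $A$ and time-independent data satisfying Assumption \ref{assump}, with $b=0$, $\sigma=0$ and $f=0$, and a constant $c>0$, such that for all sufficiently small $h=T/n$
$$\sup_{x\in\R^d}\big(V(0,x)-V_h(0,x)\big)\ge c\,h^{\frac1{2\beta}+\frac1d}.$$
\end{Theorem}

We first construct a translation invariant model for each scale, and then place all the scales in a single problem.

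\subsection{A model on a Sidon set}
Let $q\ge5$ be a prime and $m:=q^{d/2}$. We identify $(\Z/q\Z)^d$ with the additive group of $\mathbb F_m\times\mathbb F_m$, and we consider the parabola
$$\Sigma_q:=\{(v,v^2):\ v\in\mathbb F_m\}.$$
For $z=(z_1,z_2)\neq0$, the point $z+(v,v^2)$ lies in $\Sigma_q$ if and only if $2vz_1+z_1^2=z_2$, and this equation has at most one solution $v$. Hence, if $Y$ is uniformly distributed on $\Sigma_q$,
\begin{equation}\label{sidon}
\P(z+Y\in\Sigma_q)\le1/m\qquad\text{for every }z\ne0 .
\end{equation}

The set of actions is $\Sigma_q$. For $\alpha\in\Sigma_q$, let $r\in\{0,\dots,q-1\}^d$ represent $Y-\alpha$. Given $r$, let $\zeta^\alpha_i$ be equal to $r_i-q$ with probability $r_i/q$, and to $r_i$ otherwise. Then
$$\zeta^\alpha\equiv Y-\alpha\pmod q,\qquad\E[\zeta^\alpha]=0,\qquad|\zeta^\alpha|\le q\sqrt d .$$
Set $\ell:=m^{-1/\beta}/q$. We take $E=(0,\infty)$ with the Lebesgue measure, and a function $\eta^q(\alpha,\cdot)$ which vanishes on $(m,\infty)$ and sends the uniform law on $(0,m]$ to the law of $\ell\zeta^\alpha$. Thus
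\begin{equation}\label{etaq}
\int_E\eta^q\,d\nu=0,\qquad|\eta^q|\le\sqrt d\,m^{-1/\beta},\qquad\int_E|\eta^q|^\beta d\nu\le d,\qquad\int_E|\eta^q|^2d\nu\le d .
\end{equation}
Finally, let $\mathcal M:=\{\ell z:\ z\in\Z^d,\ z\bmod q\in\Sigma_q\}$ and $g^q:=-\min\{\ell,{\rm dist}(\cdot,\mathcal M)\}$. We denote by $V^q$ and $V^q_h$ the value functions of this model, in which $b$, $\sigma$ and $f$ vanish.

\begin{Lemma}\label{lem.model}
We have $V^q(0,0)=0$. If $h\le1/3$ and $mh\le1\le m^2h$, then
$$V^q_h(0,0)\le-\frac{1-e^{-3T}}{36}\,\ell .$$
\end{Lemma}

\begin{proof}
The compensator vanishes by \eqref{etaq}, so the state stays in $\ell\Z^d$. Let $Z_t:=X_t/\ell\bmod q$, which starts from $0\in\Sigma_q$. At the rings of a Poisson clock of rate $m$, $Z_{t-}$ is replaced by $Z_{t-}-\alpha_t+Y$, where $Y$ is uniform on $\Sigma_q$ and independent of the past. The payoff is $-\ell\,\mathbf 1_{\{Z_T\notin\Sigma_q\}}$. The feedback control $\alpha_t=Z_{t-}$ keeps $Z$ in $\Sigma_q$, so that $V^q(0,0)=0$.

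Consider now a piecewise constant control, and condition on the past at time $t_k$. Let $z=Z_{t_k}$, and let $\alpha\in\Sigma_q$ be the action used during the next step. If the clock rings $j$ times in this step, then
$$Z_{t_{k+1}}=z-j\alpha+Y_1+\dots+Y_j,$$
with independent uniform $Y_i$. We apply \eqref{sidon} to $Y_j$.

$\bullet$ If $j\ge2$, the sum $z-j\alpha+Y_1+\dots+Y_{j-1}$ vanishes with probability at most $1/m$. Hence $Z_{t_{k+1}}\in\Sigma_q$ with probability at most $2/m$, whatever $z$ and $\alpha$ are.

$\bullet$ If $j=1$ and $z\notin\Sigma_q$, then $z-\alpha\ne0$, and $Z_{t_{k+1}}\in\Sigma_q$ with probability at most $1/m$.

Consequently, starting outside $\Sigma_q$, the probability of ending the step in $\Sigma_q$ is at most $mh\cdot2/m=2h$. Starting in $\Sigma_q$, the probability of ending it outside is at least
$$e^{-mh}\,\frac{(mh)^2}2\Big(1-\frac2m\Big)\ge\frac h{12}.$$
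The numbers $p_k:=\P(Z_{t_k}\notin\Sigma_q)$ therefore satisfy
$$p_{k+1}\ge(1-2h)p_k+\frac h{12}(1-p_k)\ge(1-3h)p_k+\frac h{12}.$$
It follows that $p_n\ge(1-(1-3h)^n)/36\ge(1-e^{-3T})/36$.
\end{proof}

\subsection{Proof of Theorem \ref{th.lower}}
Write $\ell_q$ for the length attached to the prime $q\ge5$. Choose points $x_q\in\R^d$ such that the closed balls with centers $x_q$ and radii $1+1/\ell_q$ are disjoint. Let $\chi_q(x):=\min\{1,(1+1/\ell_q-|x-x_q|)^+\}$, and set
$$A:=\prod_q\Sigma_q,\qquad\eta(x,\alpha,e):=\sum_q\chi_q(x)\,\eta^q(\alpha_q,e),\qquad g(x):=\sum_q\chi_q(x)\,g^q(x-x_q).$$
The $\chi_q$ are $1$-Lipschitz and have disjoint supports. By \eqref{etaq} and Remark \ref{rem.index}, Assumption \ref{assump} holds with a constant depending only on $d$.

For any control $\alpha$, the state started from $x_q$ coincides with the translate by $x_q$ of the state of the $q$-th model under $\alpha_q$, as long as the latter stays in the ball of radius $1/\ell_q$. By Doob's inequality and \eqref{etaq}, this ball is left with probability at most $dT\ell_q^2$. Both payoffs take values in $[-1,0]$, so that
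$$V(0,x_q)-V_h(0,x_q)\ge V^q(0,0)-V^q_h(0,0)-2dT\ell_q^2 .$$
For small $h$, Bertrand's postulate gives a prime $q\ge5$ in $[h^{-1/d},2h^{-1/d}]$. Then $h^{-1/2}\le m\le2^{d/2}h^{-1/2}$, and Lemma \ref{lem.model} applies. Since $\ell_q=q^{-1-d/(2\beta)}$ is comparable to $h^{1/(2\beta)+1/d}$, the theorem follows.\qed

\begin{Remark}
Each model of Lemma \ref{lem.model} is a non-linear L\'evy process in the sense of \cite{nn}, that is, it corresponds to a 2BSDEJ with a null generator. The loss is thus not caused by the dependence of the coefficients on the state. Nor is it caused by an unusual driving noise. Indeed, $|\eta(x,\alpha,e)|\le\sqrt d\min(1,e^{-1/\beta})$. For $\beta<2$, the change of variable $e'=e^{-1/\beta}$ turns $\nu$ into the stable L\'evy measure $\beta(e')^{-1-\beta}de'$, and this bound into the usual condition $|\eta|\le\sqrt d\,(1\wedge e')$.
\end{Remark}

\subsection{The optimal order}
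Recall that $\gamma^*(d,\beta)$ is the supremum of the $\gamma$ such that $\sup_{k,x}(V-V_h)(t_k,x)=O(h^\gamma)$ for every problem in dimension $d$ satisfying Assumption \ref{assump} with index $\beta$.

\begin{Corollary}
The inequalities \eqref{main} hold for even $d$. For odd $d\ge3$, they hold with $1/(d-1)$ in place of $1/d$ on the right-hand side. Moreover,
$$\gamma^*(d,1)=\frac12\quad\text{for every }d\ge1,\qquad\inf_{d\ge1}\gamma^*(d,\beta)=\frac1{2\beta}\quad\text{for every }\beta\in[1,2].$$
\end{Corollary}

\begin{proof}
The lower bound is Theorem \ref{th.upper}. To see that $\gamma^*\le1/2$, take $A=[0,T]$ and $f=-|t-\alpha|^{1/2}$, all the other data being zero. Then $V=0$, while
$$V_h(0,x)\le-n\inf_\alpha\int_0^h|t-\alpha|^{1/2}dt\le-\frac T4\sqrt h .$$
The other upper bound is Theorem \ref{th.lower}, with one idle coordinate when $d$ is odd.
\end{proof}

\begin{Remark}
For square integrable jumps, the best dimension-free order is $1/4$, and $\gamma^*(6,2)\le5/12<1/2$. Two questions are not settled here. We do not determine the exact value of $\gamma^*(d,\beta)$ in a fixed dimension when the two sides of \eqref{main} differ. For large $d$, the two corrections to $1/(2\beta)$ differ by a factor close to $4$. We also do not prove that the endpoint order $1/2$ is attained when $\beta=1$.
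\end{Remark}

\appendix
\section{Appendix}

\subsection{Technical proofs}

\begin{proof}[Proof of Proposition \ref{prop.dpp}]
The It\^o isometry and Gronwall's lemma give, uniformly in the control,
\begin{equation}\label{L2}
\E\big|X^{t,x,\alpha}_s-X^{t,x',\alpha}_s\big|^2\le C|x-x'|^2,\qquad\E\big|X^{t,x,\alpha}_s-x\big|^2\le C(s-t).
\end{equation}
The expected payoffs are thus bounded and Lipschitz in $x$, uniformly in the control, and so are $V$ and $V_h$.

For (ii), we freeze the noise up to time $t'$. The remaining part of a control is then an element of $\Uc_{t'}$, which gives the inequality $\le$. Conversely, take a countable Borel partition of $\R^d$ into sets of diameter at most $r$, and for one point of each set an $r$-optimal control in $\Uc_{t'}$. Pasting these controls according to the value of $X_{t'}$ gives the inequality $\ge$ up to $Cr$. At grid times, both operations preserve piecewise constant controls. The regularity in time follows from (ii) and \eqref{L2}.

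For (iii), Assumption \ref{assump}(i)--(ii) and Taylor's formula show that the function $(t,x)\mapsto\Lc_{(t,x,\alpha)}\varphi(t,x)+f_{(t,x,\alpha)}$ is bounded and uniformly continuous, uniformly in $\alpha$. Let $H$ be the supremum in the statement. By (ii), the maximality of $(\bar t,\bar x)$, It\^o's formula and \eqref{L2},
$$0\le\sup_{\alpha\in\Uc_{\bar t}}\E\Big[\int_{\bar t}^{\bar t+r}f_{\theta_s}ds+\varphi(\bar t+r,X_{\bar t+r})\Big]-\varphi(\bar t,\bar x)\le rH+o(r).$$
Hence $H\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.u}]
We extend the coefficients to all $t\in\R$ by their values at $0$ and $T$. For $k\in\Z$, $x\in\R^d$ and a constant action $\alpha$, let $(X_r)_{r\le h}$ be the solution started from $x$, with coefficients evaluated at $\theta_r=(t_k+r,X_{r-},\alpha)$ and driven by $(W,\mu)$ on $[0,h]$.

\vspace{0.3em}
\underline{{\bf Step 1}}: We extend $V_h$ in time. Let $\phi^0$ and $\phi^n$ be mollifications at scale $\eps$ of $V_h(0,\cdot)$ and $g$. They are within $C\eps$ of these functions, their gradients are bounded by $C$, and their Hessians by $C/\eps$. By It\^o's formula, $|\E\phi(X_h)-\phi(x)|\le Ch/\eps$ for $\phi\in\{\phi^0,\phi^n\}$. Set $U_k:=V_h(t_k,\cdot)$ for $0\le k\le n$, and
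$$U_k:=\phi^0+L\Big(\eps+\frac{|k|h}\eps\Big)\ \text{ for }k<0,\qquad U_k:=\phi^n-L\Big(\eps+\frac{(k-n)h}\eps\Big)\ \text{ for }k>n .$$
If the constant $L$ is large enough, then for every $k\in\Z$, $x\in\R^d$ and $\alpha\in A$
\begin{equation}\label{superU}
U_k(x)\ge\E\Big[\int_0^hf_{\theta_r}dr+U_{k+1}(X_h)\Big].
\end{equation}
For $0\le k<n$ this is Proposition \ref{prop.dpp}(ii), and for the other $k$ it follows from the above bounds. Let $U(t,\cdot):=U_k$ for $t\in[t_k,t_{k+1})$. This function is $C$-Lipschitz in $x$. It satisfies the second inequality in \eqref{ureg}, by Proposition \ref{prop.dpp}(i), $\sqrt h\le\eps$ and $|t-t'|^{1/2}\le\eps+|t-t'|/\eps$.

\vspace{0.3em}
\underline{{\bf Step 2}}: We define
$$u(t,x):=\inf_{x'\in\R^d}\big\{U(t,x')+|x-x'|^2/\eps\big\}.$$
Since $U$ is Lipschitz in space, the infimum is attained at a point $x'$ with $|x-x'|\le C\eps$, and $U-C\eps\le u\le U$. This proves \eqref{ureg}. The function $u$ is Lipschitz in $x$ and piecewise constant in $t$, hence Borel.

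Fix $\theta=(s,y,\alpha)$ and $(t,x)$ with $t\in[t_k,t_{k+1})$. Let $x'$ be a minimizer, and let $X$ start from $x'$. Set
$$Q:=\eps^2+|t-s|+|x-y|^2,\qquad\Delta:=X_h-x'-\xi^\theta_h,$$
where $X$ and $\xi^\theta$ are driven by the same noise. For $r\le h$ we have $|t_k+r-s|+\E|X_r-y|^2\le CQ$. Assumption \ref{assump}(ii) and the It\^o isometry then give
$$\E|\Delta|^2\le ChQ,\qquad|\E\Delta|+\Big|\E\int_0^hf_{\theta_r}dr-hf_\theta\Big|\le Ch\sqrt Q .$$
We use $X_h$ as a competitor in the definition of $u(t+h,x+\xi_h^\theta)$. By \eqref{superU},
\begin{align*}
P^\theta_hu(t,x)&\le\E\big[U_{k+1}(X_h)\big]+\frac1\eps\,\E|x'-x+\Delta|^2\\
&\le U_k(x')-hf_\theta+Ch\sqrt Q+\frac1\eps\Big(|x-x'|^2+C\eps h\sqrt Q+ChQ\Big).
\end{align*}
Since $\sqrt Q\le Q/\eps$, the right-hand side is at most $u(t,x)-hf_\theta+ChQ/\eps$. This is \eqref{onestep}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ak} Awerbuch, B., Kleinberg, R. (2008). Online linear optimization and adaptive routing, {\sl J. Comput. System Sci.}, 74:97--114.

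\bibitem{bj} Barles, G., Jakobsen, E.R. (2007). Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations, {\sl Math. Comp.}, 76:1861--1893.

\bibitem{bjk} Biswas, I.H., Jakobsen, E.R., Karlsen, K.H. (2010). Difference-quadrature schemes for nonlinear degenerate parabolic integro-PDE, {\sl SIAM J. Numer. Anal.}, 48:1110--1135.

\bibitem{bjkl} Blessing, J., Jiang, L., Kupper, M., Liang, G. (2025). Convergence rates for Chernoff-type approximations of convex monotone semigroups, {\sl Stochastic Process. Appl.}

\bibitem{cj} Chowdhury, I., Jakobsen, E.R. (2025). Precise error bounds for numerical approximations of fractional HJB equations, {\sl IMA J. Numer. Anal.}

\bibitem{dkn} Denk, R., Kupper, M., Nendel, M. (2020). A semigroup approach to nonlinear L\'evy processes, {\sl Stochastic Process. Appl.}, 130:1616--1642.

\bibitem{drz} Dumitrescu, R., Reisinger, C., Zhang, Y. (2021). Approximation schemes for mixed optimal stopping and control problems with nonlinear expectations and jumps, {\sl Appl. Math. Optim.}, 83:1387--1429.

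\bibitem{et} Erd\H{o}s, P., Tur\'an, P. (1941). On a problem of Sidon in additive number theory, and on some related problems, {\sl J. London Math. Soc.}, 16:212--215.

\bibitem{hp} Hu, M., Peng, S. (2021). $G$-L\'evy processes under sublinear expectations, {\sl Probab. Uncertain. Quant. Risk}, 6:1--22.

\bibitem{jpr} Jakobsen, E.R., Picarelli, A., Reisinger, C. (2019). Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems, {\sl Electron. Commun. Probab.}, 24, arXiv:1901.01193.

\bibitem{kpz} Kazi-Tani, N., Possama\"i, D., Zhou, C. (2015). Second order BSDEs with jumps: existence and probabilistic representation for fully-nonlinear PIDEs, {\sl Electron. J. Probab.}, 20.

\bibitem{kry1} Krylov, N.V. (1999). Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies, {\sl Electron. J. Probab.}, 4(2).

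\bibitem{kry2} Krylov, N.V. (2000). On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, {\sl Probab. Theory Related Fields}, 117:1--16.

\bibitem{ll} Lasry, J.-M., Lions, P.-L. (1986). A remark on regularization in Hilbert spaces, {\sl Israel J. Math.}, 55:257--266.

\bibitem{nn} Neufeld, A., Nutz, M. (2017). Nonlinear L\'evy processes and their characteristics, {\sl Trans. Amer. Math. Soc.}, 369:69--95.

\bibitem{nisio} Nisio, M. (1976). On a non-linear semi-group attached to stochastic optimal control, {\sl Publ. Res. Inst. Math. Sci.}, 12:513--537.

\bibitem{pham} Pham, H. (1998). Optimal stopping of controlled jump diffusion processes: a viscosity solution approach, {\sl J. Math. Systems Estim. Control}, 8(1).

\bibitem{rf} Reisinger, C., Forsyth, P.A. (2016). Piecewise constant policy approximations to Hamilton--Jacobi--Bellman equations, {\sl Appl. Numer. Math.}, 103:27--47.
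\end{thebibliography}

\end{document}
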